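\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\ind{{\rm ind}}
\def\x{{\underline{x}}}

\begin{document}

\title{Optimality and calculations of invariants of real symplectic four-manifolds with hyperbolic real locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

Welschinger's invariants bound from below the number of real rational pseudo-holomorphic curves through a real configuration of points. He proved these bounds optimal when at most one point is real and the relevant component $L$ of the real locus is a sphere, a torus or, with some restrictions, a projective plane. We study the range where the number of real points exceeds the Euler characteristic of $L$. In all this range we find almost complex structures for which the sign of a real curve depends only on the homotopy class of its real part. We prove that the bounds themselves are optimal for a family of problems with hyperbolic $L$ and arbitrarily many nodes. It contains all real classes of anticanonical degree one in the plane blown up at nine points of a connected real cubic, at least three of them real. For these classes we also calculate the Gromov--Witten invariant by counting pairs of real curves.

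\section*{Introduction}

Let $(X,\omega,c_X)$ be a closed symplectic four-manifold with an anti-symplectic involution and let $L$ be a component of its real locus $\R X={\rm fix}(c_X)$. Let $d\in H_2(X;\Z)$ satisfy $(c_X)_*d=-d$ and $c_1(X)d>0$. Fix a set $\x$ made of $r$ points of $L$ and $r_X$ pairs of non-real conjugate points, with $r+2r_X=c_1(X)d-1$. An almost complex structure is called {\it real} when $\omega$ tames it and $c_X$ is anti-holomorphic for it. For a generic real $J$, finitely many real rational $J$-holomorphic curves of class $d$ contain $\x$ and have their real circle in $L$. We write ${\cal R}_d(\x,J)$ for this set of curves and $R_d(\x,J)$ for its cardinality. Each of them is immersed and has $g_d=\frac12(d^2-c_1(X)d+2)$ nodes. The {\it mass} $m(C)$ of such a curve is the number of its isolated real nodes. By \cite{Wels1}, the sum $\chi^d_r(L)$ of the signs $(-1)^{m(C)}$ depends neither on $\x$ nor on $J$. Hence
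\begin{equation}
\label{bounds}
|\chi^d_r(L)|\leq R_d(\x,J)\leq N_d,
\end{equation}
where $N_d$ is the genus zero Gromov--Witten invariant.

Welschinger proved in \cite{Wels2} that the lower bound is attained when $r\leq1$ and $L$ is a sphere or a torus. He obtained the same result when $L$ is a projective plane and $X$ is the plane blown up at no more than six non-real points. His method is to stretch the neck of $J$ along $L$. Further results of this kind, again with few real points, are in \cite{BP} and \cite{Bru}. The case of plane cubics is classical, see \cite{DK}. In \cite{Wels3}, Welschinger asks whether the lower bound is optimal in general.

This article is about the range $r>e(L)$, where $e$ denotes the Euler characteristic. It includes every problem with at least three real points, and every problem with $e(L)<0$. Blowing up the real points turns $L$ into a hyperbolic surface, and we stretch the neck along this surface. It is known from the work of Viterbo and Eliashberg, see \S 1.7 of \cite{EGH}, that negative curvature strongly restricts the limits of rational curves. Here it forces the real part of every curve to converge to a closed geodesic. Two curves with homotopic real parts then have the same sign, so that no cancellation is left within a homotopy class, see Theorem \ref{theohom}.

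Different geodesics may still carry different signs, because the non-real part of a curve may come back to $L$ along other geodesics. We prevent this with a real anticanonical torus, which every one-sided geodesic has to cross. This gives the optimality of (\ref{bounds}) itself when $r=0$ and $c_1(X)d\leq c_1(X)^2+1$, see Theorem \ref{theoopt} and Corollary \ref{cornine}. I know of no earlier optimality result for a hyperbolic $L$ with $g_d$ unbounded, apart from problems which reduce to those above by blowing down. These results make up the first part of the article. In the second part we apply the same degeneration to the non-real curves. Each of them is assembled from halves of two real curves, which yields a formula for $N_d$, see Theorem \ref{theocalc}.

This falls short of answering the question of \cite{Wels3}. Outside the hypotheses of Theorem \ref{theoopt} we obtain only the weaker optimality of Theorem \ref{theohom}. In particular we do not decide whether (\ref{bounds}) is optimal in the projective plane when $r\geq2$.

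\tableofcontents

\section{Optimality}

\subsection{Statements of the results}

Let $L_\x$ be the real blow-up of $L$ at the $r$ real points of $\x$, so that $e(L_\x)=e(L)-r$. The real circle of a curve $C\in{\cal R}_d(\x,J)$ lifts to an immersed loop of $L_\x$, which we call the {\it real loop} of $C$. For an unoriented free homotopy class $\gamma$ of loops of $L_\x$, let $\chi^d_\gamma(\x,J)$ be the sum of the signs $(-1)^{m(C)}$ over the curves whose real loop lies in $\gamma$. The lower bound (\ref{bounds}) splits into two inequalities,
\begin{equation}
\label{refined}
|\chi^d_r(L)|\leq\sum_\gamma|\chi^d_\gamma(\x,J)|\leq R_d(\x,J).
\end{equation}
Suppose that $L_\x$ has a hyperbolic metric and that $\gamma$ is non-trivial. We denote by $\iota(\gamma)\in\Z/2\Z$ the parity of the number of double points of a generic loop regularly homotopic to the closed geodesic of $\gamma$.

\begin{theo}
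\label{theohom}
Let $(X,\omega,c_X)$ be any closed real symplectic four-manifold and let $L$, $d$, $\x$ be as above, with $r>e(L)$. There exist a hyperbolic metric on $L_\x$ and a generic real structure $J$ such that the real loop of every $C\in{\cal R}_d(\x,J)$ is regularly homotopic to a closed geodesic. If $\gamma$ is the class of this loop, then $m(C)=g_d+\iota(\gamma) \bmod 2$. In particular,
$$R_d(\x,J)=\sum_\gamma|\chi^d_\gamma(\x,J)|.$$
\end{theo}

\begin{rem}
Along a generic path of real structures, $R_d(\x,J)$ changes only at cuspidal curves, where two curves of opposite signs appear or disappear \cite{Wels1}. Their real loops are homotopic. The structures of Theorem \ref{theohom} therefore leave no pair of curves which could cancel directly in this way. The numbers $\chi^d_\gamma(\x,J)$ are not invariants, since they may jump at reducible curves and at curves with a node in $\x$.
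\end{rem}

\begin{theo}
\label{theoopt}
Let $L$ be a non-orientable component of $\R X$ with $e(L)<0$. Suppose that $X$ contains an embedded $c_X$-invariant symplectic torus $E$, Poincar\'e dual to $c_1(X)$, such that $E\cap L$ is a single two-sided circle with orientable complement in $L$. Let $d$ satisfy $(c_X)_*d=-d$ and
$$c_1(X)d=2r_X+1\leq c_1(X)^2+1.$$
Then there exist a set $\x$ of $r_X$ conjugate pairs and a generic real structure $J$ such that no curve of ${\cal R}_d(\x,J)$ has an isolated real node on $L$. When $\R X=L$, the invariant $\chi^d_0(L)$ is therefore non-negative and the lower bound (\ref{bounds}) is optimal.
\end{theo}

\begin{cor}
\label{cornine}
Take a smooth real plane cubic with connected real part and a conjugation-invariant set of nine of its points, of which $k\geq3$ are real. Let $X$ be the blow-up of the plane at these points, with any real K\"ahler form. The lower bound (\ref{bounds}) is optimal for every real class $d$ with $c_1(X)d=1$.
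\end{cor}

{\bf Proof:}

The real locus $L$ is connected and non-orientable, and $e(L)=1-k$. The strict transform $E$ of the cubic is anticanonical and $E^2=0$. Its normal bundle has even degree and its real part is connected, so this real part is two-sided. A real meromorphic two-form with divisor $-E$ orients $L\setminus E$. Theorem \ref{theoopt} applies with $r_X=0$. $\square$\\

{\bf Example:}

If $s$ is the class of a real exceptional curve, Corollary \ref{cornine} applies to $d=s+n[E]$ for every $n\geq0$. The curves have $g_d=n$ nodes, and by \cite{BL} the number $N_d$ is the coefficient of $q^n$ in $\prod_{m\geq1}(1-q^m)^{-12}$.

\subsection{General strategy}
\label{subsectstrat}

In this subsection $e(L)<0$ and $\x$ consists of $r_X$ conjugate pairs. We are also given an embedded $c_X$-invariant symplectic surface $E$, of one of the following two kinds.
\begin{itemize}
\item[(a)] A possibly empty disjoint union of real exceptional spheres, which have their real circles in $L$ and avoid $\x$.
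\item[(b)] A torus as in Theorem \ref{theoopt}, with $\x\subset E$ and $2r_X\leq E^2$.
\end{itemize}

{\it The neighbourhood of $L$.} Identify equivariantly a neighbourhood of $L$ with a neighbourhood of the zero section in $(T^*L,d\lambda)$, where $\lambda$ is the Liouville form and the involution is $(q,p)\mapsto(q,-p)$. A metric identifies $T^*L$ with $TL$, and each closed geodesic $\gamma$ defines an immersed symplectic cylinder
$$Z_\gamma=\{(\gamma(t),s\dot\gamma(t))\ ;\ s,t\in\R\}.$$
The circles of $E\cap L$ are disjoint, non-separating and pairwise non-homotopic, so they are geodesics of some hyperbolic metric. Along such a circle $\eta$, the plane $TE$ is the sum of $T\eta$ and of a line of covectors which do not vanish on $T\eta$. Pull the metric back by a diffeomorphism fixing these circles, so that the kernel of these covectors becomes orthogonal to $\eta$. Then $E$ is tangent to $Z_\eta$ along $\eta$. A $C^1$-small equivariant isotopy of $E$ through symplectic surfaces makes it equal to $Z_\eta$ near $\eta$. This isotopy extends to an equivariant Hamiltonian isotopy, so we may move the identification instead of $E$. We thus get a disc bundle $U=\{|p|\leq\epsilon\}\subset X$, disjoint from $\x$, in which $E$ is the union of the cylinders $Z_\eta$.

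The Levi-Civita connection writes a tangent vector of $T^*L$ as a pair $(h,v)$ of a horizontal and a vertical part. Set
$$J_L(h,v)=(v/\rho,\,-\rho h),$$
where $\rho$ is a positive function of $|p|$, constant near $0$ and equal to $|p|$ for $|p|\geq\epsilon/2$. This structure is compatible with $d\lambda$, real, and cylindrical for $|p|\geq\epsilon/2$. All the $Z_\gamma$ are $J_L$-holomorphic.

Extend $J_L|_U$ to a real structure on $X$ for which $E$ is holomorphic. Inserting a neck of length $T$ along $\partial U$ gives real structures $J_T$ on $X$, for all of which $E$ is holomorphic. As $T$ tends to infinity, $X$ splits into $(T^*L,J_L)$ and a manifold $(X\setminus L,J_X)$ with a negative cylindrical end. The Reeb orbits are the oriented closed geodesics, and they are non-degenerate.

{\it Genericity.} Every non-constant finite energy curve of $X\setminus L$ meets $X\setminus U$, by the maximum principle. We choose the extension generic on $X\setminus(U\cup E)$. Then every simple finite energy curve $v$ of $X\setminus L$ satisfies
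\begin{equation}
\label{generic}
\ind(v)\geq2n(v),
\end{equation}
where $\ind$ is the Fredholm index and $n(v)$ is the number of points of $\x$ on $v$. Indeed, if $v$ is neither $c_X$-invariant nor contained in $E$, this is the usual transversality theorem \cite{Dra}: the curve has injective points away from its conjugate, so the perturbations can be made equivariant. If $v$ is invariant and not contained in $E$, the same theorem applies to its equivariant deformations, as in \cite{Wels1} and \cite{Wels2}, and gives $\frac12\ind(v)\geq n(v)$. For the components of $E\setminus L$ we use Proposition \ref{propindex} of \S\ref{subsectform}. In case (a) they are planes of Maslov index one, so $\ind(v)=0=n(v)$. In case (b), $E\setminus L$ is a cylinder of Maslov index $2E^2$, so $\ind(v)=2E^2\geq4r_X=2n(v)$.

\begin{prop}
\label{proplimit}
Let $T_j\to\infty$ and let $C_j$ be non-constant stable $J_{T_j}$-holomorphic curves of genus zero and bounded area which contain $\x$ and satisfy $c_1(X)[C_j]\leq2r_X+1$. A subsequence has $c_1(X)[C_j]=2r_X+1$ and converges to a holomorphic building with the following properties.
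\begin{enumerate}
\item It has no node.
\item Its components in $T^*L$ and in $\R\times\partial U$ are cylinders.
\item Each of its components $u$ in $X\setminus L$ satisfies $\ind(u)=2n(u)$.
\item If the $C_j$ are real with a real circle in $L$, these circles converge smoothly to a closed geodesic $\gamma$, and the component which carries their limit is $Z_\gamma$.
\end{enumerate}
\end{prop}

{\bf Proof:}

By the compactness theorem of \cite{BEHWZ}, a subsequence with constant homology class converges to a building of genus zero, whose part in $X\setminus L$ contains $\x$. Let $\nu$ be its number of nodes and $\tau$ its number of constant components. The Euler characteristics of the punctured domains of all its components add up to $2+2\nu$. The Maslov indices of its components in $X\setminus L$ add up to $2c_1(X)[C_j]$. Proposition \ref{propindex} therefore gives
\begin{equation}
\label{sum}
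\sum_{u\text{ non-constant}}\ind(u)+2(\nu-\tau)=2c_1(X)[C_j]-2\leq4r_X.
\end{equation}
We bound each term from below.

The components form a tree, in which every constant component has at least three nodes. Hence $\nu>\tau$ unless $\nu=\tau=0$.

A non-constant component in $T^*L$ or in $\R\times\partial U$ is not closed, by exactness. It is not a plane either, since no closed geodesic is contractible in $L$. Its index, which is its number of punctures minus two, is thus non-negative and vanishes only for a cylinder.

A non-constant component $u$ in $X\setminus L$ is a cover of some degree $k\geq1$ of a simple curve $v$. The Maslov index is multiplied by $k$ under such a cover. The Riemann--Hurwitz formula and (\ref{generic}) then give
$$\ind(u)\geq k\,\ind(v)\geq2n(v)=2n(u).$$
The numbers $n(u)$ add up to at least $2r_X$.

The left side of (\ref{sum}) is therefore at least $4r_X$, and all our inequalities are equalities. This proves the first three properties.

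Suppose now that the $C_j$ are real with a real circle in $L$. This circle cuts $C_j$ into two halves of equal area, so it could only collapse to a node. As there is no node, it converges to the fixed circle of an invariant component in $T^*L$. This component is a cylinder, and Lemma \ref{lemmareal} shows that it is $Z_\gamma$ for some closed geodesic $\gamma$. $\square$

\begin{rem}
\label{remperturb}
Fix an area bound and take $T$ large. By Proposition \ref{proplimit}, every stable $J_T$-holomorphic curve of genus zero which respects this bound, contains $\x$ and has $c_1=2r_X+1$ is irreducible. It is also simple, as one sees by applying the proposition to the underlying simple curves. Gromov compactness then shows that for $J$ close enough to $J_T$, each such $J$-holomorphic curve is $C^\infty$-close to a $J_T$-holomorphic one, which is real if the former is. So a $C^1$-open property of the real $J_T$-holomorphic curves holds also for the generic real structures near $J_T$.
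\end{rem}

\subsection{Proofs of Theorems \ref{theohom} and \ref{theoopt}}

{\bf Proof of Theorem \ref{theohom}:}

It is enough to prove the assertion on regular homotopy. Indeed, for generic $J$ the double points of the real loop of $C$ are its non-isolated real nodes. Their number is then $\iota(\gamma)$ modulo two, because this parity is invariant under regular homotopy. The non-real nodes come in pairs, whence $m(C)=g_d+\iota(\gamma)\bmod2$. Each class $\gamma$ contains only one geodesic, so all the curves counted by $\chi^d_\gamma(\x,J)$ have the same sign.

When $r=0$, take $E$ empty. By Proposition \ref{proplimit} and Remark \ref{remperturb}, for $T$ large and $J$ near $J_T$ every real loop is $C^1$-close to a closed geodesic, hence regularly homotopic to it.

When $r>0$, blow up small disjoint real balls centred at the real points of $\x$. Call $\widetilde X$ the resulting real symplectic manifold, $E_1,\dots,E_r$ the exceptional spheres, and set $\tilde d=d-\sum[E_i]$. The component $L$ becomes $L_\x$. We apply \S\ref{subsectstrat} to $\widetilde X$, with $E=\bigcup E_i$ and the non-real points of $\x$. Take $T$ large and a real structure $\widetilde J$ near $J_T$, generic among those for which $E$ is holomorphic. All the rational curves of class $\tilde d$ through these points, real or not, are simple and irreducible by Remark \ref{remperturb}. By genericity they are immersed and nodal, and meet $E$ at distinct points. Each meets each $E_i$ once, transversally. Immersed curves of index zero are regular and count positively \cite{HLS}, so there are $N_{\tilde d}$ of them, and $N_{\tilde d}=N_d$ by \cite{Hu}. The real ones with real circle in $L_\x$ have this circle $C^1$-close to a geodesic.

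It remains to return to $X$. We first straighten the curves along $E$. Near its intersection with $E_i$, take a Darboux chart $(z,w)$ in which $E_i=\{w=0\}$, chosen real if the point is real. Up to a $C^1$-small change the curve is a graph $z=Aw$, where $A$ is $\R$-linear and $1+\det A>0$. As in Lemma 2.3 of \cite{Gompf}, replace it by the graph $z=\beta(|w|)Aw$, where $\beta$ vanishes near $0$, equals $1$ outside a small disc, and varies slowly as a function of $\log|w|$. This graph is symplectic, because $1+\beta^2\det A>0$ for $0\leq\beta\leq1$. After a further $C^1$-small change, the curve coincides near $E_i$ with a fibre of the standard disc bundle over $E_i$. These modifications can be made equivariantly and away from the other curves. They change neither the nodes nor the regular homotopy class of the real circle.

Now blow down, and complete each of these fibres by a complex linear disc through the centre of the ball. We obtain $N_d$ immersed symplectic spheres of class $d$ in $(X,\omega)$, all containing $\x$, whose union is invariant under $c_X$. This union is holomorphic for the standard structure on the balls, and for $\widetilde J$ near its other singular points. Elsewhere it is an embedded symplectic surface. Hence it is holomorphic for some real structure on $X$.

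By \cite{HLS}, these $N_d$ curves persist for a nearby generic real structure $J$. No other immersed rational $J$-holomorphic curve of class $d$ contains $\x$. Otherwise more than $N_d$ curves would persist for a generic non-real structure, all counting positively. So every element of ${\cal R}_d(\x,J)$ comes from one of our curves, and its real loop is regularly homotopic to a geodesic. $\square$\\

Theorem \ref{theoopt} rests on the following description of the limits in case (b), which we use again in \S\ref{sectcalc}. The cylinders of a limit building which lie in $T^*L$ or in $\R\times\partial U$ form chains. Each chain joins two punctures of components in $X\setminus L$. It projects to a homotopy in $L$, so these two punctures are asymptotic to a closed geodesic $\alpha$ and to the reversed geodesic $\bar\alpha$. The building is thus encoded by a tree, whose vertices are the components in $X\setminus L$ and whose edges are the chains. We call an edge {\it one-sided} when $\alpha$ reverses the orientation of $L$.

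\begin{prop}
\label{propedge}
In case (b), a limit building given by Proposition \ref{proplimit} is either a single closed curve of $X\setminus L$, or consists of two planes of $X\setminus L$ joined by one chain. In the second case the geodesic of the chain is one-sided and primitive.
\end{prop}

{\bf Proof:}

Suppose that the tree has at least one edge. A leaf $u$ is a plane of even index. By Proposition \ref{propindex} its Maslov index is odd. The Maslov index of a disc reduces modulo two to the value of $w_1(L)$ on its boundary. So every edge adjacent to a leaf is one-sided.

Consider a one-sided edge, with geodesic $\alpha$, and put $\eta=E\cap L$. The geodesic $\alpha$ is not a multiple of $\eta$, because $\eta$ is two-sided. It meets $\eta$, because $L\setminus\eta$ is orientable. The holomorphic cylinders $Z_\alpha$ and $Z_\eta$ therefore have distinct images and disjoint ends, and they intersect. If $\alpha$ covers a primitive geodesic $k$ times, their intersection number is at least $k$.

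For $j$ large, the edge corresponds to an annulus of $C_j$ contained in the union of $U$ and the neck. Its boundary is close to the orbits $\alpha$ and $\bar\alpha$. Since $H_2(T^*L;\Z)=0$, this annulus has the same intersection number with $E$ as $Z_\alpha$. It thus contributes at least $k$ to $C_j\cdot E$.

The rational curve $C_j$ is not contained in the holomorphic torus $E$, so all their intersections are positive. Their total is $c_1(X)[C_j]=2r_X+1$, and the points of $\x$ account for $2r_X$ of them outside $U$ and the neck. Hence there is only one one-sided edge, and $k=1$. The tree has at least two leaves, all adjacent to this edge, so it is reduced to this edge. $\square$\\

{\bf Proof of Theorem \ref{theoopt}:}

Choose $\x$ in $E\setminus\R X$. As $2r_X\leq c_1(X)^2=E^2$, we are in case (b). Consider the following property of a parametrized real sphere: it is an immersion along its real circle, and this circle is the whole preimage of $L$. Along the real circle, the derivative of an immersed real holomorphic curve in the imaginary direction is not tangent to $L$. The property is therefore $C^1$-open among real curves.

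Take a sequence of real $J_{T_j}$-holomorphic spheres of class $d$ through $\x$, with real circle in $L$ and $T_j\to\infty$. By Propositions \ref{proplimit} and \ref{propedge}, a subsequence converges to a building with a single chain, whose only component in $T^*L$ is a cylinder $Z_\gamma$. This cylinder is immersed, and the preimage of $L$ in it is its real circle. So the curves of the subsequence eventually have the property.

It follows that all the real curves have the property when $T$ is large. By Remark \ref{remperturb}, so do those of a generic real $J$ near $J_T$. An isolated real node on $L$ would be the image of a non-real point of the sphere, so there is none. When $\R X=L$, all the masses vanish and $R_d(\x,J)=\chi^d_0(L)$. $\square$

\subsection{Formulary}
\label{subsectform}

We gather here the facts on punctured curves which the proofs require. The surface $L$ is hyperbolic and $J_L$ is the structure defined in \S\ref{subsectstrat}. A finite energy curve $u$ of $X\setminus L$ compactifies to a surface with boundary on $L$, whose Maslov index we denote by $\mu(u)$. For a closed curve, $\mu(u)=2c_1(X)[u]$.

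\begin{prop}
\label{propindex}
Let $u$ be a finite energy curve with punctured domain $\Sigma$. Its Fredholm index is $-e(\Sigma)$ if $u$ lies in $T^*L$ or in $\R\times\partial U$, and $\mu(u)-e(\Sigma)$ if $u$ lies in $X\setminus L$.
\end{prop}

{\bf Proof:}

Trivialize the contact planes along the limit orbits. In dimension four, the index is $-e(\Sigma)+2c_1(u)+\sum_+{\rm CZ}-\sum_-{\rm CZ}$, see \cite{EGH}. Here $c_1(u)$ is the relative Chern number, and the Conley--Zehnder indices are summed over the positive and the negative punctures. By a result of Viterbo, see Lemma 2.1 of \cite{CM}, the Conley--Zehnder index of an orbit and the Maslov index of the vertical Lagrangian distribution along it add up to the Morse index of the geodesic. This Morse index is zero in negative curvature. So the last three terms add up to the obstruction to extending over $u$ the trivialization of the square of the determinant bundle which the vertical distribution defines at the punctures. This obstruction vanishes in $T^*L$ and in $\R\times\partial U$, where the distribution is defined everywhere. In $X\setminus L$ it is $\mu(u)$. $\square$\\

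The next lemma comes from the comparison between length and action of \cite{CL}. We include its proof.

\begin{lemma}
\label{lemmareal}
Let $u:\R\times S^1\to T^*L$ be a real $J_L$-holomorphic cylinder of finite energy, whose real circle is $\{0\}\times S^1$. Let $\gamma$ be its limit geodesic at $+\infty$. Then $u$ is a parametrization of $Z_\gamma$.
\end{lemma}

{\bf Proof:}

Put $\theta=\lambda/|p|$ on $T^*L\setminus L$. For $w=(h,v)$, let $h^\perp$ and $v^\perp$ be the components orthogonal to $p$. Then
$$d\theta(w,J_Lw)=\frac1{|p|}\Big(\frac{|v^\perp|^2}{\rho}+\rho|h^\perp|^2\Big),\qquad
(d|p|\wedge\theta)(w,J_Lw)=\frac{d|p|(w)^2}{\rho}+\rho\,\theta(w)^2.$$
Let $f_\delta$ be a non-decreasing function of $|p|$ which vanishes near $0$ and equals $1$ for $|p|\geq\delta$. Stokes' formula on the half $\{s\geq0\}$ of the cylinder gives
$${\rm length}(\gamma)=\int u^*(f_\delta\,d\theta)+\int u^*(f_\delta'\,d|p|\wedge\theta),$$
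and both integrands are non-negative.

Let $q(t)=u(0,t)$. Near a point where $\dot q\neq0$, the Cauchy--Riemann equation gives $p=s\rho\,\dot q+O(s^2)$. Hence $\partial_s|p|>0$ and $\theta(\partial_tu)=|\dot q|+O(s)$ for small $s>0$. As $\delta\to0$, the lower limit of the second integral is therefore at least the length of $q$. But $q$ is freely homotopic to $\gamma$, which minimizes length in its class. So $u^*d\theta$ vanishes wherever it is defined.

This means that $u$ is tangent to the planes spanned by the Liouville and Reeb fields. Its end at $+\infty$ thus lies in $Z_\gamma$, and so does its whole image by unique continuation. Finally, a proper holomorphic map from $\C^*$ to $\C^*$ is an unbranched cover. $\square$

\begin{lemma}
\label{lemmaunique}
Let $\gamma$ be a primitive one-sided closed geodesic. Then $Z_\gamma$ is Fredholm regular. It is the only finite energy cylinder of $T^*L$ with ends $\gamma$ and $\bar\gamma$, and $\R\times\partial U$ contains no finite energy cylinder with these two positive ends.
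\end{lemma}

{\bf Proof:}

As $\gamma$ is one-sided, its linearized return map has negative eigenvalues. So $\gamma$ and $\bar\gamma$ have odd Conley--Zehnder index. By Theorem 1 of \cite{Wendl}, an immersed curve of genus $g$ with $\kappa$ even punctures is regular as soon as its index exceeds $2g-2+\kappa$. Here this condition reads $0>-2$.

Let $M$ be the cover of $L$ associated to the subgroup generated by $\gamma$. It is an open M\"obius band whose only primitive closed geodesic is its core. Any cylinder $u$ as in the statement lifts over $M$. The lift $Z$ of $Z_\gamma$ is embedded, with two distinct simple ends.

We use the intersection product $*$ of \cite{Sief}. It depends only on the limit orbits and on the relative homology classes, and it is non-negative for connected curves with distinct images. For an embedded curve with distinct simple ends, the adjunction formula reads $Z*Z=\frac12(\ind(Z)-2+2g+\kappa)$. Hence $Z*Z=-1$. Since $H_2(T^*M;\Z)=0$, the lift of $u$ has product $-1$ with $Z$. If $u$ lies in $T^*L$, it must therefore be $Z_\gamma$. If $u$ lies in $\R\times\partial U$, its lift has product $-1$ with the union of the two trivial cylinders over the ends of $Z$. This is impossible, as a curve with no negative end does not cover a trivial cylinder. $\square$

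\section{Calculations}
\label{sectcalc}

\subsection{Statement of the result}

We keep the hypotheses of Theorem \ref{theoopt} on $L$ and $E$, and assume that $\R X=L$ and $c_1(X)^2\geq0$. The surfaces of Corollary \ref{cornine} are examples.

Let $J$ be a generic real structure. A real rational $J$-holomorphic curve $C$ with $c_1(X)[C]=1$ is cut by its real circle into two discs, exchanged by $c_X$. We call these discs {\it halves}. Two halves $D$ and $D'$, possibly of different curves in different classes, are {\it matched} when $\partial D'$ is freely homotopic in $L$ to the reverse of $\partial D$. Joining them by such a homotopy gives a sphere. Its class $[D\cup D']\in H_2(X;\Z)$ does not depend on the homotopy, since $H_2(L;\Z)=0$.

\begin{theo}
\label{theocalc}
Let $d$ satisfy $(c_X)_*d=-d$ and $c_1(X)d=1$. There exists a generic real structure $J$ for which
$$N_d=\#\big\{\{D,D'\}\ ;\ D\text{ and }D'\text{ are matched halves and }[D\cup D']=d\big\},$$
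and for which $\chi^d_0(L)$ is the number of these pairs with $D'=c_X(D)$.
\end{theo}

The gap $N_d-\chi^d_0(L)$ between the two bounds (\ref{bounds}) is thus read on the real curves. It counts coincidences between the homotopy classes of the real parts of distinct real curves, whose homology classes add up to $2d$.

\subsection{Proof of Theorem \ref{theocalc}}

We follow \S\ref{subsectstrat} in case (b), with $\x$ empty. Let ${\cal P}$ be the set of $J_X$-holomorphic planes of $X\setminus L$ with Maslov index one and area at most $\omega(d)$. Such a plane $P$ is simple, since its Maslov index is one. It is not invariant, since it has one puncture, and it is not contained in $E$. So it is regular, of index zero.

The limit geodesic $\gamma$ of $P$ is one-sided. The sphere $P\cup Z_\gamma\cup c_X(P)$ has $c_1=1$, hence intersection number one with $E$. As in the proof of Proposition \ref{propedge}, this forces $\gamma$ to be primitive. The index count of Proposition \ref{proplimit} applies equally to sequences of such planes. It shows that their limits have no node and only cylinders in $\R\times\partial U$, and that each further leaf would be another plane of this kind. Such a leaf would be attached through a cylinder excluded by Lemma \ref{lemmaunique}. So ${\cal P}$ is compact, hence finite.

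Let ${\cal B}$ be the set of buildings $P\cup Z_\gamma\cup P'$, where $P,P'\in{\cal P}$ are asymptotic to $\gamma$ and $\bar\gamma$. By Lemma \ref{lemmaunique}, all their components are regular and of index zero, and their orbits are simple and non-degenerate. For such buildings the gluing theorem, see \S 5 of \cite{Par}, states the following. When $T$ is large, exactly one $J_T$-holomorphic curve lies near each building, and this curve is regular.

Consider first a sequence of stable curves of genus zero and class $d$, with $T\to\infty$. By Arnold's lemma, $d\cdot[L]=d\cdot(c_X)_*d$ modulo two, and this number has the parity of $c_1(X)d=1$. So the limit is not a closed curve of $X\setminus L$. By Proposition \ref{propedge} it consists of two planes of index zero joined by a chain. A cylinder of $\R\times\partial U$ with one positive and one negative end joins a geodesic to itself, so it is trivial. By Lemma \ref{lemmaunique}, the chain is therefore $Z_\gamma$. Both planes have positive area, so the limit belongs to ${\cal B}$.

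For $T$ large, the curves of class $d$ are thus in bijection with the buildings of ${\cal B}$ of class $d$. They are regular of index zero, hence immersed, and count positively \cite{HLS}. So $N_d$ is the number of these buildings.

Consider next the real rational curves with $c_1=1$ and area at most $2\omega(d)$. Each has a real circle, because $c_1$ is odd. By Propositions \ref{proplimit} and \ref{propedge}, their limits are buildings $P\cup Z_\gamma\cup c_X(P)$ with $P\in{\cal P}$. Conversely, the curve glued from such a building is real, by uniqueness. For $T$ large, the halves of area at most $\omega(d)$ are therefore in bijection with ${\cal P}$. This bijection preserves the class in $H_2(X,L;\Z)$ and the free homotopy class of the boundary.

Two halves are matched exactly when the corresponding planes have opposite limit geodesics, since a free homotopy class contains only one geodesic. If moreover $[D\cup D']=d$, both have area at most $\omega(d)$. The matched pairs of class $d$ thus correspond to the buildings of ${\cal B}$ of class $d$, which proves the formula for $N_d$.

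The pairs with $D'=c_X(D)$ are the real curves of class $d$. They have mass zero by the proof of Theorem \ref{theoopt}, so their number is $\chi^d_0(L)$. All the curves involved are regular. By Remark \ref{remperturb}, the counts are unchanged when $J_T$ is replaced by a nearby generic real structure. $\square$

\begin{thebibliography}{99}

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder. Compactness results in symplectic field theory. {\it Geom. Topol.}, 7:799--888, 2003.

\bibitem{Bru} E.~Brugall\'e. On the invariance of Welschinger invariants. arXiv:1811.06891.

\bibitem{BP} E.~Brugall\'e and N.~Puignau. On Welschinger invariants of symplectic 4-manifolds. arXiv:1406.5969.

\bibitem{BL} J.~Bryan and N.~C.~Leung. The enumerative geometry of $K3$ surfaces and modular forms. {\it J. Amer. Math. Soc.}, 13:371--410, 2000.

\bibitem{CL} K.~Cieliebak and J.~Latschev. The role of string topology in symplectic field theory. In {\it New perspectives and challenges in symplectic field theory}, CRM Proc. Lecture Notes 49, 113--146, 2009.

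\bibitem{CM} K.~Cieliebak and K.~Mohnke. Punctured holomorphic curves and Lagrangian embeddings. {\it Invent. Math.}, 212:213--295, 2018.

\bibitem{DK} A.~Degtyarev and V.~Kharlamov. Topological properties of real algebraic varieties: Rokhlin's way. {\it Russian Math. Surveys}, 55:735--814, 2000.

\bibitem{Dra} D.~Dragnev. Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations. {\it Comm. Pure Appl. Math.}, 57:726--763, 2004.

\bibitem{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer. Introduction to symplectic field theory. {\it Geom. Funct. Anal.}, Special Volume, Part II:560--673, 2000.

\bibitem{Gompf} R.~Gompf. A new construction of symplectic manifolds. {\it Ann. of Math.}, 142:527--595, 1995.

\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav. On genericity for holomorphic curves in four-dimensional almost-complex manifolds. {\it J. Geom. Anal.}, 7:149--159, 1997.

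\bibitem{Hu} J.~Hu. Gromov--Witten invariants of blow-ups along points and curves. {\it Math. Z.}, 233:709--739, 2000.

\bibitem{Par} J.~Pardon. Contact homology and virtual fundamental cycles. {\it J. Amer. Math. Soc.}, 32:825--919, 2019.

\bibitem{Sief} R.~Siefring. Intersection theory of punctured pseudoholomorphic curves. {\it Geom. Topol.}, 15:2351--2457, 2011.

\bibitem{Wels1} J.-Y.~Welschinger. Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry. {\it Invent. Math.}, 162:195--234, 2005.

\bibitem{Wels2} J.-Y.~Welschinger. Optimalit\'e, congruences et calculs d'invariants des vari\'et\'es symplectiques r\'eelles de dimension quatre. arXiv:0707.4317.

\bibitem{Wels3} J.-Y.~Welschinger. Invariants entiers en g\'eom\'etrie \'enum\'erative r\'eelle. arXiv:1003.2707.

\bibitem{Wendl} C.~Wendl. Automatic transversality and orbifolds of punctured holomorphic curves in dimension four. {\it Comment. Math. Helv.}, 85:347--407, 2010.

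\end{thebibliography}

\end{document}
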